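\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZB}{\mathcal{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title[Highly conditional almost greedy bases]{A short proof of the existence of highly conditional almost greedy bases}
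\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena, Dilworth and Kutzarova showed that if a Banach space has a basis whose conditionality constants grow at least as a doubling function $\delta(m)$, and contains a complemented copy of $\ell_1$ or of a subsymmetric sequence space with nontrivial type, then it has an almost greedy basis whose conditionality constants grow at least as $\delta(\log m)$. We give a short, self-contained proof. It handles both cases at once and verifies the almost greedy inequality directly. The argument works for every subsymmetric sequence space whose fundamental function $(\Lambda_m)_{m=1}^\infty$ is unbounded, and in that generality it yields the lower bound $\delta(\log \Lambda_m)$.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

\noindent In this note a \emph{basis} of a Banach space $\XX$ is a semi-normalized Schauder basis $\BB=(\xx_j)_{j=1}^\infty$. For $f=\sum_j a_j\xx_j$ and $A\subseteq\NN$ finite we write $S_Af=\sum_{j\in A}a_j\xx_j$. A finite set $F$ is a \emph{greedy set} of $f$ if $|a_k|\ge|a_j|$ for all $k\in F$ and $j\notin F$. The basis is \emph{almost greedy} \cite{DKKT} if, for some constant $K$,
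\begin{equation}\label{AG}
\|f-S_Ff\|\le K\|f-S_Af\|
\end{equation}
for all $f\in\XX$, all greedy sets $F$ of $f$, and all $A$ with $|A|\le|F|$. If we only require this for $A=\emptyset$, the basis is called \emph{quasi-greedy}. The \emph{fundamental function} of $\BB$ and its \emph{conditionality constants} are, respectively,
\begin{align*}
\varphi_m[\BB]&=\sup_{|A|\le m}\Big\|\sum_{j\in A}\xx_j\Big\|,\\
L_m[\BB]&=\sup\{\|S_Af\| \colon \|f\|\le1,\ \supp f\subseteq[1,m],\ A\subseteq[1,m]\}.
\end{align*}
Note that $1\le L_m[\BB]\le L_{m+1}[\BB]$.

By a \emph{subsymmetric sequence space} we mean a Banach space $\SSS$ of scalar sequences in which the unit vectors $\EE=(\ee_j)_{j=1}^\infty$ form a basis with
\[
\Big\|\sum_j\varepsilon_ja_j\ee_{\phi(j)}\Big\|_\SSS=\Big\|\sum_ja_j\ee_j\Big\|_\SSS
\]
whenever $|\varepsilon_j|=1$ and $\phi\colon\NN\to\NN$ is increasing. We put $\Lambda_m=\|\sum_{j=1}^m\ee_j\|_\SSS$ and $\Lambda_0=0$, and we scale the norm so that $\Lambda_1=1$.

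The following is the main theorem of \cite{AADK}, where it is used to produce almost greedy bases of extremal conditionality in many classical spaces.

\begin{theorem}[{\cite[Theorem 4.1]{AADK}}]\label{MainTheorem}
Let $\SSS$ be either $\ell_1$ or a subsymmetric sequence space with nontrivial type, and let $\XX$ be a Banach space containing a complemented copy of $\SSS$. Let $\delta\colon[0,\infty)\to[0,\infty)$ be non-decreasing and doubling. If $\XX$ has a basis $\BB$ with $L_m[\BB]\gtrsim\delta(m)$ for $m\in\NN$, then it has an almost greedy basis $\BB_\kappa$ such that
\[
\varphi_m[\BB_\kappa]\approx\Lambda_m\quad\text{and}\quad L_m[\BB_\kappa]\gtrsim\delta(\log m),\qquad m\in\NN.
\]
\end{theorem}

We briefly review the earlier work. The underlying construction is due to Dilworth, Kalton and Kutzarova \cite{DKK}. They proved that a space with a basis and a complemented symmetric subspace $\SSS$ has a quasi-greedy basis if $\SSS$ is not $c_0$, and an almost greedy basis if $\SSS$ has finite cotype. In \cite{AADK}, the analysis of this construction starts by placing the resulting space between two Lorentz spaces. Six lemmas (Lemmas 3.11--3.16 there) then serve to bound certain coordinate projections. They rely on lower and upper regularity properties of $(\Lambda_m)$, and $\ell_1$, which lacks the latter, is treated separately. The proof ends with an appeal to the characterization of almost greedy bases from \cite{DKKT}. The later account in \cite[Section 2]{AABW}, which allows $\XX$ to be quasi-Banach, isolates the bound for projections as a property of independent interest, and still uses the Lorentz embeddings and both regularity properties. See \cite{AAB} for a further extension to nonlocally convex spaces, a setting that we do not consider.

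We keep the construction of \cite{DKK}, and we identify the space and transfer the conditionality constants as in \cite{AADK}. The idea of splitting a greedy set by means of an initial interval is also present in \cite{AADK,AABW}. Our contribution is the proof of almost greediness, which takes up most of the work in those papers. We reduce it to two observations.
\begin{itemize}
\item If a vector has no more nonzero coordinates than the length of any block that it meets, then its new norm is at most three times its norm in $\SSS$. All blocks are estimated together, so no series has to be summed and upper regularity plays no role.
\item If the initial interval is chosen according to the \emph{threshold} of the greedy set, instead of its cardinality, then beyond that interval the large coordinates of $f$ are dominated \emph{pointwise} by the deviation of $f$ from its block averages.
\end{itemize}

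Section~\ref{Preliminaries} contains three classical inequalities, with proofs. Almost greediness is established in Section~\ref{DKKMethod}. In Section~\ref{Main} we deduce Theorem~\ref{MainTheorem} from a version without any assumption on type or cotype, which to our knowledge is new.

Our terminology follows \cite{LT}. The scalar field $\FF$ is real or complex. We write $\alpha_m\lesssim\beta_m$ if $\alpha_m\le K\beta_m$ for some $K$ independent of $m$. The symbol $\approx$ stands for two-sided estimates between numbers and for isomorphism between spaces. A function $\delta$ is \emph{doubling} if $\delta(2t)\lesssim\delta(t)$ for $t\ge0$. Sequences are regarded as functions on $\NN$, intervals are intervals of integers, and $\Ind_A$ is the indicator function of $A$. For $f\in\FF^\NN$ we put $S_Af=\Ind_Af$ and $S_m=S_{[1,m]}$.

\section{Preliminary results}\label{Preliminaries}

\noindent Let $\SSS$ be a subsymmetric sequence space. By unconditionality, $|g|\le|f|$ implies $\|g\|_\SSS\le\|f\|_\SSS$. Since $\|\Ind_A\|_\SSS=\Lambda_{|A|}$, the sequence $(\Lambda_m)$ is non-decreasing and subadditive.

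Given positive integers $(N_n)_{n=1}^\infty$, we split $\NN$ into the consecutive \emph{blocks} $\sigma_n=(M_{n-1},M_n]$, where $M_0=0$ and $M_n=N_1+\dots+N_n$. For $f\in\FF^\NN$ we define, coordinatewise,
\[
\Av(f,\sigma_n)=\frac1{N_n}\sum_{j\in\sigma_n}f(j),\quad
Pf=\sum_{n=1}^\infty\Av(f,\sigma_n)\Ind_{\sigma_n},\quad Qf=f-Pf.
\]

\begin{lemma}[{cf.\ \cite[Propositions 3.a.4 and 3.a.6]{LT}}]\label{Classical}\
\begin{enumerate}
\item[(a)] The sequence $(\Lambda_m/m)_{m=1}^\infty$ is non-increasing.
\item[(b)] $P$ and $Q$ are projections on $\SSS$ with $\|P\|\le2$ and $\|Q\|\le3$.
\item[(c)] If $|\supp g|=m\ge1$, then $\frac{\Lambda_m}{m}\sum_j|g(j)|\le2\|g\|_\SSS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The indicators of the $m$-element subsets of $[1,m+1]$ add up to $m\Ind_{[1,m+1]}$. Hence $m\Lambda_{m+1}\le(m+1)\Lambda_m$.

(b) It suffices to consider $f$ supported on some $[1,M_r]$. Given integers $0\le k_n<2N_n$ for $n\le r$, translate each $S_{\sigma_n}f$ to the right by $2M_{n-1}+k_n$ places. The $n$th piece lies in $J_n=(3M_{n-1},3M_n]$, so the resulting vector has the same norm as $f$. Each point of $\sigma_n$ is sent to each point of the middle third of $J_n$ for exactly one value of $k_n$. Thus the mean of these vectors over all choices of $(k_n)$ equals $\Av(f,\sigma_n)/2$ on that middle third, which has $N_n$ points. Therefore $\|Pf\|_\SSS/2\le\|f\|_\SSS$.

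(c) Move the nonzero coordinates of $|g|$ to $[1,m]$, keeping their order, and apply (b) to a partition with $N_1=m$.
\end{proof}

\section{A direct approach to the Dilworth--Kalton--Kutzarova method}\label{DKKMethod}

\noindent We keep the above notation and put
\[
\lambda_n=\Lambda_{N_n},\qquad \vv_n=\Ind_{\sigma_n}/\lambda_n,\qquad n\in\NN.
\]
Let $\ZB=(\zz_n)_{n=1}^\infty$ be a basis of a Banach space $\ZZ$. After the usual renorming, we assume that $\|\zz_n\|=1$ and that the coordinate projections onto intervals are contractive. Let $\YY$ be the space of all $f\in\FF^\NN$ such that $Qf\in\SSS$ and the series
\[
Tf=\sum_{n=1}^\infty\lambda_n\Av(f,\sigma_n)\,\zz_n
\]
converges in $\ZZ$, with the norm
\[
\|f\|_\YY=\max\{\|Qf\|_\SSS,\|Tf\|_\ZZ\}.
\]
The map $f\mapsto(Qf,Tf)$ is a linear bijection from $\YY$ onto $Q(\SSS)\oplus\ZZ$; its inverse sends $(g,\sum_nb_n\zz_n)$ to the sequence $g+\sum_nb_n\vv_n$. So $\YY$ is a Banach space and
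\begin{equation}\label{Iso}
\YY\approx Q(\SSS)\oplus\ZZ.
\end{equation}
For $f\in\YY$, the coefficients of $Tf$ satisfy
\begin{equation}\label{Averages}
\lambda_n|\Av(f,\sigma_n)|\le\|f\|_\YY.
\end{equation}
Moreover, $S_{M_r}$ commutes with $Q$, and $TS_{M_r}f$ is the $r$th partial sum of $Tf$. Hence $S_{M_r}f\to f$ in $\YY$, and
\begin{equation}\label{Tails}
\|S_{M_r}f\|_\YY\le\|f\|_\YY,\qquad\|f-S_{M_r}f\|_\YY\le\|f\|_\YY,\qquad r\ge0.
\end{equation}

The next lemma is the first of the two observations in the Introduction.

\begin{lemma}\label{Key}
Let $g\in c_{00}$. If $|\supp g|\le N_n$ for every block $\sigma_n$ that meets $\supp g$, then $\|g\|_\YY\le3\|g\|_\SSS$. In particular, this holds if $g$ is supported on a single block.
\end{lemma}

\begin{proof}
Let $m=|\supp g|\ge1$. By Lemma~\ref{Classical}, $\|Qg\|_\SSS\le3\|g\|_\SSS$ and
\[
\|Tg\|_\ZZ\le\sum_n\frac{\Lambda_{N_n}}{N_n}\sum_{j\in\sigma_n}|g(j)|
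\le\frac{\Lambda_m}{m}\sum_j|g(j)|\le2\|g\|_\SSS.\qedhere
\]
\end{proof}

\begin{proposition}[{cf.\ \cite[Theorem 3.6 and Lemma 3.7]{AADK}}]\label{Basis}
The unit vectors form a basis of $\YY$, and for this basis $L_{M_r}[\EE]\ge L_r[\ZB]$ for all $r\in\NN$.
\end{proposition}

\begin{proof}
From $f=Qf+Pf$ and \eqref{Averages} we get $\|S_{\sigma_n}f\|_\SSS\le2\|f\|_\YY$. Together with Lemma~\ref{Key}, this gives $1/2\le\|\ee_j\|_\YY\le3$, and also $\|S_Bf\|_\YY\le6\|f\|_\YY$ whenever $B\subseteq\sigma_n$. By \eqref{Tails}, $\|S_m\|\le7$ on $\YY$ for all $m$. Since $c_{00}$ is dense, $\EE$ is a basis. The last assertion follows from the identity $\|\sum_{n\le r}b_n\vv_n\|_\YY=\|\sum_{n\le r}b_n\zz_n\|_\ZZ$, by projecting onto unions of blocks.
\end{proof}

\subsection{Almost greediness}
For the rest of this section we assume that there is a constant $C$ such that
\begin{equation}\label{Growth}
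\lambda_1+\dots+\lambda_r\le C\lambda_r,\qquad r\in\NN.
\end{equation}

\begin{lemma}\label{Cut}
For each $s>0$ there is a (possibly empty) interval $H=[1,M_r]$, $r\ge0$, with the following properties.
\begin{enumerate}
\item[(a)] $\Lambda_{|H|}\le Cs$, and $\|g\|_\YY\le3Cs\|g\|_\infty$ if $g$ is supported on $H$.
\item[(b)] $\|g\|_\YY\le3\|g\|_\SSS$ if $g\in c_{00}$ vanishes on $H$ and $\Lambda_{|\supp g|}\le s$.
\item[(c)] $|Pf|\le\|f\|_\YY/s$ outside $H$, for every $f\in\YY$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Growth}, $\lambda_n\ge n/C\to\infty$. Let $r$ be the largest index with $\lambda_r\le s$, or $r=0$ if there is none. Then $\sum_{n\le r}\lambda_n\le Cs$, and (a) follows from the triangle inequality and Lemma~\ref{Key} applied to each block. For $n>r$ we have $\Lambda_{N_n}=\lambda_n>s$. So in (b) we have $|\supp g|<N_n$ for all $n>r$, and Lemma~\ref{Key} applies. Likewise, (c) follows from \eqref{Averages}.
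\end{proof}

\begin{theorem}\label{AGTheorem}
If \eqref{Growth} holds, then $\EE$ is an almost greedy basis of $\YY$ with fundamental function equivalent to $(\Lambda_m)_{m=1}^\infty$.
\end{theorem}

\begin{proof}
Take $s=\Lambda_m$ in Lemma~\ref{Cut}. Applying (a) to $S_Hg$ and (b) to $g-S_Hg$ we get
\begin{equation}\label{Upper}
\|g\|_\YY\le3(C+1)\Lambda_m\|g\|_\infty\quad\text{whenever }|\supp g|\le m.
\end{equation}

Next, let $f\in\YY$, $t>0$, and a finite set $F$ be such that $|f|\ge t$ on $F$ and $|f|\le t$ outside $F$. We claim that
\begin{equation}\label{Threshold}
t\Lambda_{|F|}\le2(C+1)\|f\|_\YY,\qquad\|f-S_Ff\|_\YY\le(6C+7)\|f\|_\YY.
\end{equation}
We may assume that $\|f\|_\YY=1$. Take $s=2/t$ in Lemma~\ref{Cut} and put $B=F\setminus H$. By (c), on $B$ we have $|Pf|\le t/2\le|f|/2$, and so $|f|\le2|Qf|$ on $B$. Therefore
\[
t\Lambda_{|B|}\le\|S_Bf\|_\SSS\le2\|Qf\|_\SSS\le2.
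\]
Thus $\Lambda_{|B|}\le s$. By (a), $\Lambda_{|F|}\le\Lambda_{|H|}+\Lambda_{|B|}\le(C+1)s$, which is the first inequality. For the second one, write
\[
f-S_Ff=S_{H\setminus F}f+(f-S_Hf)-S_Bf.
\]
By (a), \eqref{Tails} and (b), respectively, the norms in $\YY$ of the three terms are at most $3Cst=6C$, $1$ and $6$. This proves the claim.

Applying \eqref{Upper} and \eqref{Threshold} to indicator functions, with $t=1$, gives $\varphi_m[\EE]\approx\Lambda_m$.

Finally, let $F$ be a greedy set of $f\in\YY$ and let $|A|\le|F|$. We may assume that $F\ne\emptyset$ and $t=\min_F|f|>0$, for otherwise \eqref{AG} is trivial. Put $h=f-S_Af$ and $G=F\setminus A$. Then $|h|\ge t$ on $G$, $|h|\le t$ outside $G$, and
\[
f-S_Ff=(h-S_Gh)+S_{A\setminus F}f.
\]
The last vector has at most $|A\setminus F|\le|G|$ nonzero coordinates, all of modulus at most $t$. By \eqref{Upper}, and by \eqref{Threshold} applied to $h$ and $G$,
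\begin{align*}
\|f-S_Ff\|_\YY&\le(6C+7)\|h\|_\YY+3(C+1)t\Lambda_{|G|}\\
&\le\big(6C+7+6(C+1)^2\big)\|f-S_Af\|_\YY.\qedhere
\end{align*}
\end{proof}

\section{Almost greedy bases with large conditionality constants}\label{Main}

\noindent It remains to choose the blocks and the basis $\ZB$. We select the blocks so that their norms grow geometrically, which makes \eqref{Growth} automatic.

\begin{theorem}\label{General}
Let $\SSS$ be a subsymmetric sequence space with $\sup_m\Lambda_m=\infty$, and let $\XX$ be a Banach space containing a complemented copy of $\SSS$. Let $\delta\colon[0,\infty)\to[0,\infty)$ be non-decreasing and doubling. If $\XX$ has a basis $\BB=(\xx_n)_{n=1}^\infty$ with $L_m[\BB]\gtrsim\delta(m)$ for $m\in\NN$, then it has an almost greedy basis $\BB_\kappa$ such that
\[
\varphi_m[\BB_\kappa]\approx\Lambda_m\quad\text{and}\quad L_m[\BB_\kappa]\gtrsim\delta(\log\Lambda_m),\qquad m\in\NN.
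\]
\end{theorem}

\begin{proof}
Let $N_n$ be the least $m$ with $\Lambda_m\ge2^n$. Since $\Lambda_m\le\Lambda_{m-1}+1$, we have $2^n\le\lambda_n\le2^{n+1}$. Hence
\begin{equation}\label{Dyadic}
\Lambda_{M_r}\le\lambda_1+\dots+\lambda_r\le2^{r+2}\le4\lambda_r,
\end{equation}
and \eqref{Growth} holds with $C=4$.

The normalized block sequence $(\vv_n)_{n=1}^\infty$ is a basis of $P(\SSS)$. We apply the construction of Section~\ref{DKKMethod} to $\ZZ=\XX\oplus P(\SSS)$ and its basis
\[
\ZB=\big((\xx_1,0),(0,\vv_1),(\xx_2,0),(0,\vv_2),\dots\big),
\]
which satisfies $L_{2k}[\ZB]\gtrsim L_k[\BB]$. Separating odd and even coordinates shows that $\SSS\approx\SSS\oplus\SSS$. As $\SSS$ is complemented in $\XX$, it follows that $\SSS\oplus\XX\approx\XX$. So, by \eqref{Iso},
\[
\YY\approx Q(\SSS)\oplus P(\SSS)\oplus\XX\approx\SSS\oplus\XX\approx\XX.
\]
Let $\BB_\kappa$ be the image of $\EE$ under an isomorphism from $\YY$ onto $\XX$. By Theorem~\ref{AGTheorem}, it is almost greedy and $\varphi_m[\BB_\kappa]\approx\Lambda_m$.

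Given $m\ge M_2$, choose $k\ge1$ with $M_{2k}\le m<M_{2k+2}$. By \eqref{Dyadic}, $\log\Lambda_m\le2k+4\le8k$. Proposition~\ref{Basis} now yields
\[
L_m[\BB_\kappa]\gtrsim L_{2k}[\ZB]\gtrsim\delta(k)\gtrsim\delta(8k)\ge\delta(\log\Lambda_m).
\]
The finitely many $m<M_2$ only affect the constant, because $L_m[\BB_\kappa]\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
We use the standard fact (cf.\ \cite[Proposition 4.1]{DKKT}) that there is an integer $b\ge2$ with $\Lambda_{bm}\ge2\Lambda_m$ for all $m$. For $\ell_1$, take $b=2$. If there is no such integer, then for each $b$ we find $m$ with $\Lambda_{bm}<2\Lambda_m$. For disjoint sets $I_1,\dots,I_b$ of cardinality $m$ and any scalars $a_i$ we then have
\[
\max_i|a_i|\le\frac1{\Lambda_m}\Big\|\sum_{i=1}^ba_i\Ind_{I_i}\Big\|_\SSS\le2\max_i|a_i|.
\]
So $\SSS$ contains the spaces $\ell_\infty^b$ uniformly, hence also the spaces $\ell_1^k$, and it cannot have nontrivial type.

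Consequently, $\Lambda_m\ge2^k$ whenever $m\ge b^k$. Thus $(\Lambda_m)$ is unbounded and $\log m\lesssim\log\Lambda_m$ for $m\ge b$. Since $\delta$ is non-decreasing and doubling, the basis provided by Theorem~\ref{General} satisfies $L_m[\BB_\kappa]\gtrsim\delta(\log m)$ for $m\ge b$, and therefore for all $m$.
\end{proof}

We close with two comments that are not needed for the proof.

\begin{remark}
Theorem~\ref{AGTheorem} also contains \cite[Theorem 3.17]{AADK}, the technical result behind the original proof. Its hypotheses imply that $M_r\lesssim N_r$ and that $\Lambda_{bm}\ge2\Lambda_m$ for some $b$ and all $m$. The first condition gives $\theta<1$ with $M_n\le\theta^{r-n}M_r$ for $n\le r$. The second gives $\alpha>0$ with $\Lambda_k\lesssim(k/m)^\alpha\Lambda_m$ for $k\le m$. Hence $\sum_{n\le r}\lambda_n\le\sum_{n\le r}\Lambda_{M_n}\lesssim\Lambda_{M_r}\lesssim\lambda_r$, which is \eqref{Growth}.
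\end{remark}

\begin{remark}
The sequence $(\Lambda_m)$ is bounded only if $\SSS=c_0$ up to an equivalent norm. This case must be excluded from Theorem~\ref{General}. Indeed, the $c_0$-sum of the spaces $\ell_1^n$ has a basis and a complemented copy of $c_0$, but it has no almost greedy basis \cite[Section 4]{AADK}.
\end{remark}

\end{document}
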